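# Lamperti-type laws from Parseval's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** James [*Ann. Appl. Probab.* **20** (2010) 1303–1340] found the density of a beta multiple of the ratio of a positive stable variable to a polynomially tilted one. From it he obtained (i) integral representations of generalized Mittag–Leffler functions, (ii) the Zolotarev–Slack limit law and the Lévy density of the stable branching semigroup, and (iii) occupation time densities for generalized Bessel bridges. We give a short proof of the density formula and recover these three consequences. For a tilt of order one, the tilt cancels the Jacobian of the ratio, and Parseval's identity gives the density. One beta integral gives the remaining cases. The proof uses no Dirichlet means, Stieltjes or Mellin inversion, contour integrals or series.

## 1. Introduction

Fix $0<\alpha<1$. Let $S,S'$ be independent positive stable variables with density $f$ and Laplace transform $e^{-\lambda^\alpha}$. For $\theta>-\alpha$, put $c_\theta=1/\mathbb E[S^{-\theta}]$, and let $S_{\alpha,\theta}$ be independent of $S$ with density $c_\theta s^{-\theta}f(s)$. The *Lamperti-type* variables of James [6] are
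$$X_{\alpha,\theta}=S/S_{\alpha,\theta}.$$
The untilted ratio $X_\alpha=X_{\alpha,0}$ has Lamperti's density [9],
$$\frac{\sin\pi\alpha}{\pi}\,\frac{x^{\alpha-1}}{x^{2\alpha}+2x^\alpha\cos\pi\alpha+1},\qquad x>0.\tag{1.1}$$
The central result of [6], its Proposition 2.5, extends this formula. For $0<\sigma\le1$, the product of $X_{\alpha,\sigma}$ and an independent beta$(\sigma,1-\sigma)$ variable has density
$$\Delta_{\alpha,\sigma}(x)=\frac{x^{\sigma-1}}{\pi}\operatorname{Im}\,(x^\alpha+e^{-i\pi\alpha})^{-\sigma/\alpha},\qquad x>0.\tag{1.2}$$
Its main application, Proposition 4.3 of [6], identifies the Zolotarev–Slack law and the Lévy density of the stable branching semigroup.

James represents these variables as Dirichlet means, using an identity of Perman, Pitman and Yor [11] and his beta scaling theorem [7]. He then applies the inversion formula of Cifarelli and Regazzini [4], and evaluates the logarithmic potential in that formula by comparison with (1.1).

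A shorter known route is to compute the Stieltjes transform of the law, continue it to the cut plane, and invert it through its boundary values. Mainardi and Garrappa [10] use this inversion for Prabhakar functions, and James, Lijoi and Prünster [8] use it for Poisson–Dirichlet means. For (1.1) there are also Mellin transform proofs; see Chaumont and Yor [3]. The work closest in spirit to ours is that of Sibisi and Sibisi [14]. They write the density of the untilted ratio as a mixture of stable densities and integrate Pollard's series term by term.

We start from $\theta=1$ rather than $\theta=0$. The density of a ratio contains the denominator as a Jacobian, and a tilt of order one removes it:
$$f_{X_{\alpha,1}}(x)=\int_0^\infty s f(xs)\,c_1s^{-1}f(s)\,ds=c_1\int_0^\infty f(xs)f(s)\,ds.$$
By Parseval's identity, the last expression is a gamma integral. Averaging over a beta variable then gives (1.2) for every $\sigma$. All the integrals converge absolutely, and no boundary limit is taken. Formula (1.1) is a corollary.

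The ingredients are classical. The integral above is the density of $S-xS'$ at zero. Studying a ratio through such a difference goes back to Cramér and Geary [5], and the value of a strictly stable density at zero is in Zolotarev [18]. The identities in law below are all known. The contribution of this note is the way these facts are combined to prove James's formulas.

### 1.1. Outline

Section 2 proves (1.2). The proof is complete at the end of Proposition 2.3. Section 3 derives the Mittag–Leffler representations, and Section 4 proves James's result on branching processes. Section 5 applies the same calculation to occupation times. No result of [6] is assumed. We do not revisit its $z$-distributions, stochastic equations or Brownian time changes.

### 1.2. Notation and background

We write $\gamma_a$ and $\beta_{a,b}$ for gamma and beta variables, with $\beta_{a,0}=1$. Factors in a product of random variables are independent. Complex powers are principal, and
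$$\omega=e^{i\pi\alpha/2},\qquad \operatorname{Re}\omega>0.$$
We use three textbook facts.

*Fourier inversion.* For $t\ge0$ we have $\mathbb E[e^{itS}]=e^{-\bar\omega t^\alpha}$. This is integrable, so
$$f(y)=\frac1\pi\operatorname{Re}\int_0^\infty e^{ity}e^{-\omega t^\alpha}\,dt.\tag{1.3}$$

*The gamma and beta integrals.* For $a>0$ and $\operatorname{Re}u>0$, we have $\int_0^\infty s^{a-1}e^{-us}ds=\Gamma(a)u^{-a}$. Multiplying two such integrals and substituting $(s,t)=(\rho y,\rho(1-y))$ gives Euler's formula
$$\mathbb E\big[(u\beta_{a,b}+v(1-\beta_{a,b}))^{-(a+b)}\big]=u^{-a}v^{-b},\qquad \operatorname{Re}u,\ \operatorname{Re}v>0.\tag{1.4}$$
The case $b=0$ is trivial.

*Uniqueness of Laplace transforms.* For a positive variable $M$ and $\theta>0$, put
$$\mathcal C_\theta(\lambda;M)=\mathbb E[(1+\lambda M)^{-\theta}]=\mathbb E[e^{-\lambda\gamma_\theta M}],\qquad\lambda\ge0.$$
This function determines the density of $\gamma_\theta M$, which is $x^{\theta-1}\mathbb E[M^{-\theta}e^{-x/M}]/\Gamma(\theta)$. The expectation here is again a Laplace transform, so $\mathcal C_\theta$ determines the law of $M$.

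Taking $u=1+\lambda M$ and $v=1$ in (1.4) gives
$$\mathcal C_{a+b}(\lambda;\beta_{a,b}M)=\mathcal C_a(\lambda;M).\tag{1.5}$$

## 2. The law of $X_{\alpha,\theta}$

### 2.1. Identities

The transforms in [6] follow directly from stability. For related calculations with Poisson–Dirichlet means, see [12, 16].

**Proposition 2.1.** *Let $\theta>-\alpha$, $u>0$ and $v\ge0$. Then $c_\theta=\Gamma(1+\theta)/\Gamma(1+\theta/\alpha)$, and*
$$c_\theta\,\mathbb E[(uS'+vS)^{-\theta}]=(u^\alpha+v^\alpha)^{-\theta/\alpha},\tag{2.1}$$
$$c_\theta\,\mathbb E[uS'(uS'+vS)^{-1-\theta}]=u^\alpha(u^\alpha+v^\alpha)^{-1-\theta/\alpha}.\tag{2.2}$$
*In particular, with $\theta>0$ in the first formula,*
$$\mathcal C_\theta(\lambda;X_{\alpha,\theta})=(1+\lambda^\alpha)^{-\theta/\alpha},\qquad \mathcal C_{1+\theta}(\lambda;X_{\alpha,\theta})=(1+\lambda^\alpha)^{-1-\theta/\alpha}.\tag{2.3}$$

*Proof.* Since $\mathbb E[uS'e^{-tuS'}]=\alpha u^\alpha t^{\alpha-1}e^{-(ut)^\alpha}$, the gamma integral shows that the expectation in (2.2) is
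$$\frac{\alpha u^\alpha}{\Gamma(1+\theta)}\int_0^\infty t^{\theta+\alpha-1}e^{-(u^\alpha+v^\alpha)t^\alpha}dt=\frac{\Gamma(1+\theta/\alpha)}{\Gamma(1+\theta)}\,u^\alpha(u^\alpha+v^\alpha)^{-1-\theta/\alpha}.$$
The case $(u,v)=(1,0)$ gives $c_\theta$, and (2.2) follows. Formula (2.1) holds because $uS'+vS\stackrel d=(u^\alpha+v^\alpha)^{1/\alpha}S$. Taking $(u,v)=(1,\lambda)$ gives (2.3). ∎

### 2.2. Densities and mixtures

The following case of Parseval's identity is the source of all the explicit densities below.

**Proposition 2.2.** *For $a,b>0$,*
$$c_1\int_0^\infty f(as)f(bs)\,ds=\frac1\pi\operatorname{Re}\,(a^\alpha\omega+b^\alpha\bar\omega)^{-1/\alpha}.\tag{2.4}$$

*Proof.* The integral is $a^{-1}\mathbb E[f(bS/a)]$. By (1.3), Fubini's theorem and the substitution $t\mapsto at$, it equals
$$\frac1\pi\operatorname{Re}\int_0^\infty e^{-(a^\alpha\omega+b^\alpha\bar\omega)t^\alpha}dt=\frac{\Gamma(1+1/\alpha)}{\pi}\operatorname{Re}\,(a^\alpha\omega+b^\alpha\bar\omega)^{-1/\alpha}.$$
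Finally, $c_1=1/\Gamma(1+1/\alpha)$. ∎

For $x>0$, write $x^\alpha+e^{i\pi\alpha}=re^{i\phi}$. Then $r^2=x^{2\alpha}+2x^\alpha\cos\pi\alpha+1$ and $0<\phi<\pi\alpha$, and (1.2) reads
$$\Delta_{\alpha,\sigma}(x)=\frac{x^{\sigma-1}}{\pi}\,\frac{\sin(\sigma\phi/\alpha)}{(x^{2\alpha}+2x^\alpha\cos\pi\alpha+1)^{\sigma/(2\alpha)}}.\tag{2.5}$$
This is the form given in [6], where $\phi$ is written as an arctangent. That arctangent must be taken in $(0,\pi)$.

We can now prove the main result.

**Proposition 2.3** (James [6], Proposition 2.5). *Let $0<\sigma\le1$ and $B_\sigma=\beta_{\sigma/\alpha,(1-\sigma)/\alpha}$. Then*
$$X^{(\sigma)}_{\alpha,1}:=\beta_{\sigma,1-\sigma}X_{\alpha,\sigma}\stackrel d=B_\sigma^{1/\alpha}X_{\alpha,1},\tag{2.6}$$
*and this variable has density $\Delta_{\alpha,\sigma}$. In particular, $X_{\alpha,1}$ has density $\Delta_{\alpha,1}$.*

*Proof.* By (1.5), (2.3) and (1.4),
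$$\mathcal C_1(\lambda;X^{(\sigma)}_{\alpha,1})=(1+\lambda^\alpha)^{-\sigma/\alpha}=\mathbb E[(1+\lambda^\alpha B_\sigma)^{-1/\alpha}]=\mathcal C_1(\lambda;B_\sigma^{1/\alpha}X_{\alpha,1}).\tag{2.7}$$
This proves (2.6).

For fixed $b>0$, the tilt cancels the Jacobian as in the Introduction. So by (2.4), the density of $b^{1/\alpha}X_{\alpha,1}$ at $x$ is
$$c_1\int_0^\infty f(xs)f(b^{1/\alpha}s)\,ds=\frac1\pi\operatorname{Re}\,(x^\alpha\omega+b\bar\omega)^{-1/\alpha}.$$
Now average over $b=B_\sigma$, using (1.4) with $u=x^\alpha\omega+\bar\omega=re^{i(\pi\alpha/2-\phi)}$ and $v=x^\alpha\omega$. The density of (2.6) is
$$\frac1\pi\operatorname{Re}\big[u^{-\sigma/\alpha}v^{-(1-\sigma)/\alpha}\big]=\frac{x^{\sigma-1}}{\pi r^{\sigma/\alpha}}\operatorname{Re}\,e^{i(\sigma\phi/\alpha-\pi/2)}=\Delta_{\alpha,\sigma}(x).\qquad∎$$

The next result gives the remaining assertions of Proposition 2.5 of [6], and the mixture representation in its Proposition 2.6.

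**Proposition 2.4.**

(i) *For $0\le\theta\le1-\alpha$, we have $X_{\alpha,\theta}\stackrel d=\beta_{1,\theta}X^{(\theta+\alpha)}_{\alpha,1}$. In particular, $X_\alpha\stackrel d=X^{(\alpha)}_{\alpha,1}$ has density $\Delta_{\alpha,\alpha}$, which is (1.1).*

(ii) *For $0<\sigma\le\alpha$, we have $X^{(\sigma)}_{\alpha,1}\stackrel d=\beta_{\sigma/\alpha,\,1-\sigma/\alpha}^{1/\alpha}X_\alpha$.*

(iii) *Let $F$ be the distribution function of $X_\alpha$, and let $0<\sigma\le1$. Then $X^{(\sigma)}_{\alpha,1}\stackrel d=F^{-1}(U)$, where $F^{-1}(u)=[\sin\pi\alpha u/\sin\pi\alpha(1-u)]^{1/\alpha}$ and $U$ has density*
$$\Big[\frac{\sin\pi\alpha}{\sin\pi\alpha u}\Big]^{1-\sigma/\alpha}\frac{\sin\pi\sigma(1-u)}{\sin\pi\alpha(1-u)},\qquad0<u<1.$$

*Proof.* We use (1.4), (1.5), (2.3) and (2.7). In (i), both sides have $\mathcal C_{1+\theta}=(1+\lambda^\alpha)^{-1-\theta/\alpha}$. In (ii), both sides have $\mathcal C_1=(1+\lambda^\alpha)^{-\sigma/\alpha}$.

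For (iii), differentiating $\phi=\operatorname{Im}\log(x^\alpha+e^{i\pi\alpha})$ gives $\phi'=-\pi\alpha\Delta_{\alpha,\alpha}$. Since $\phi(0+)=\pi\alpha$, we have $\phi=\pi\alpha(1-u)$ with $u=F(x)$. The imaginary parts of $re^{i\phi}$ and $re^{i(\phi-\pi\alpha)}$ give
$$r\sin\pi\alpha(1-u)=\sin\pi\alpha,\qquad r\sin\pi\alpha u=x^\alpha\sin\pi\alpha.$$
Their quotient gives $F^{-1}$. The density of $U=F(X^{(\sigma)}_{\alpha,1})$ at $u$ is
$$\frac{\Delta_{\alpha,\sigma}(x)}{\Delta_{\alpha,\alpha}(x)}=\Big(\frac r{x^\alpha}\Big)^{1-\sigma/\alpha}\frac{\sin(\sigma\phi/\alpha)}{\sin\phi},$$
which is the stated expression. ∎

## 3. Linnik variables and Mittag–Leffler functions

For $\theta>0$, let $\chi_{\alpha,\theta}$ be the positive Linnik variable, with Laplace transform $(1+\lambda^\alpha)^{-\theta/\alpha}$. Prabhakar's Mittag–Leffler function is the entire function
$$\mathrm E^{(\kappa)}_{\alpha,\mu}(z)=\sum_{k\ge0}\frac{(\kappa)_k\,z^k}{k!\,\Gamma(\alpha k+\mu)}.$$

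**Proposition 3.1.** *For $\theta>0$, we have $\chi_{\alpha,\theta}\stackrel d=\gamma_\theta X_{\alpha,\theta}$, and its density is*
$$\frac{x^{\theta-1}}{\Gamma(\theta)}\,\mathbb E[e^{-xX_{\alpha,\theta}}]=x^{\theta-1}\mathrm E^{(\theta/\alpha)}_{\alpha,\theta}(-x^\alpha).\tag{3.1}$$
*For $0<\sigma\le1$, we have $\chi_{\alpha,\sigma}\stackrel d=\gamma_1X^{(\sigma)}_{\alpha,1}$, and hence*
$$x^{\sigma-1}\mathrm E^{(\sigma/\alpha)}_{\alpha,\sigma}(-x^\alpha)=\int_0^\infty e^{-x/y}\,y^{-1}\Delta_{\alpha,\sigma}(y)\,dy,\qquad x>0.\tag{3.2}$$

*Proof.* The identities in law restate (2.3) and (2.7). Write $X=X_{\alpha,\theta}$. Exchanging $S$ and $S'$ gives
$$\mathbb E[X^{-\theta}e^{-x/X}]=c_\theta\,\mathbb E[S^{-\theta}e^{-xS'/S}]=\mathbb E[e^{-xX}].$$
So the left side of (3.1) is the density of $\gamma_\theta X$.

Conditioning on $S_{\alpha,\theta}$ gives $\mathbb E[e^{-xX}]=\mathbb E[\exp(-x^\alpha S_{\alpha,\theta}^{-\alpha})]$. Expand the exponential and use
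$$\mathbb E[S_{\alpha,\theta}^{-\alpha k}]=\frac{c_\theta}{c_{\theta+\alpha k}}=\frac{\Gamma(\theta)\,(\theta/\alpha)_k}{\Gamma(\theta+\alpha k)}.$$
The resulting series converges absolutely, which justifies the interchange and proves (3.1). Both sides of (3.2) are continuous densities of $\chi_{\alpha,\sigma}$, so they agree. ∎

## 4. The Zolotarev–Slack law and the Lévy density of stable CSBPs

Zolotarev [17] and Slack [15] studied critical branching processes with infinite variance, conditioned on survival. Their limit variable $\Sigma_\alpha$ is specified by
$$\mathbb E[e^{-\lambda\Sigma_\alpha}]=1-\lambda(1+\lambda^\alpha)^{-1/\alpha}.$$
A related variable $\zeta_\alpha$, with Laplace transform $(1+\lambda^\alpha)^{-1-1/\alpha}$, arises for beta coalescents in Berestycki, Berestycki and Schweinsberg [2].

The continuous state branching process (CSBP) $Y$ with branching mechanism $u^{1+\alpha}$ satisfies $\mathbb E_a[e^{-\lambda Y_t}]=e^{-a\upsilon_t(\lambda)}$, where
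$$\upsilon_t(\lambda)=\lambda(1+\alpha t\lambda^\alpha)^{-1/\alpha}=\int_0^\infty(1-e^{-\lambda x})\,\nu_t(dx).$$
The display for $\upsilon_t$ in [6] misplaces the factor $\alpha t$. The formula for $\nu_t$ given there corresponds to the exponent above.

**Proposition 4.1** (James [6], Proposition 4.3). *Let $X=X_{\alpha,1}$, which has density $\Delta_{\alpha,1}$.*

(i) $\zeta_\alpha\stackrel d=\gamma_2X\stackrel d=\chi_{\alpha,1+\alpha}$.

(ii) $\Sigma_\alpha\stackrel d=\gamma_1/X$.

(iii) *For $x>0$, $\ \mathbb P(\Sigma_\alpha>x)=\mathrm E^{(1/\alpha)}_{\alpha,1}(-x^\alpha)=f_{\gamma_1X}(x)$.*

(iv) *The measure $\nu_t$ has density*
$$(\alpha t)^{-2/\alpha}\int_0^\infty e^{-xy/(\alpha t)^{1/\alpha}}\,y\,\Delta_{\alpha,1}(y)\,dy=(\alpha t)^{-1-1/\alpha}x^{\alpha-1}\,\mathrm E^{(1+1/\alpha)}_{\alpha,1+\alpha}\Big(-\frac{x^\alpha}{\alpha t}\Big).$$

*Proof.* Statement (i) is the second formula of (2.3) with $\theta=1$. The first formula gives (ii):
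$$\mathbb E[e^{-\lambda\gamma_1/X}]=\mathbb E\Big[\frac X{X+\lambda}\Big]=1-\mathcal C_1(1/\lambda;X)=1-\lambda(1+\lambda^\alpha)^{-1/\alpha}.$$
Hence $\mathbb P(\Sigma_\alpha>x)=\mathbb E[e^{-xX}]$, and (iii) is (3.1) with $\theta=1$.

Differentiating both expressions for this tail probability shows that $\Sigma_\alpha$ has density
$$g(x)=\int_0^\infty e^{-xy}\,y\,\Delta_{\alpha,1}(y)\,dy=x^{\alpha-1}\mathrm E^{(1+1/\alpha)}_{\alpha,1+\alpha}(-x^\alpha).$$
With $m=(\alpha t)^{1/\alpha}$, we have $\upsilon_t(\lambda)=m^{-1}\mathbb E[1-e^{-\lambda m\Sigma_\alpha}]$. So $\nu_t$ has density $m^{-2}g(x/m)$, which is (iv). ∎

## 5. Occupation times

Let $0<p<1$ and $q=1-p$. Put $N=p^{1/\alpha}S$ and $T=N+q^{1/\alpha}S'$, so that $T\stackrel d=S$. For $\theta>-\alpha$, define the law of $P_{\alpha,\theta}(p)$ by
$$\mathbb E[g(P_{\alpha,\theta}(p))]=c_\theta\,\mathbb E[T^{-\theta}g(N/T)].$$
This is the occupation time law studied in [6]. It describes the time spent positive on $[0,1]$ by a $p$-skew Bessel process of dimension $2-2\alpha$ when $\theta=0$, and by its bridge when $\theta=\alpha$ [1, 13]. The variable
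$$A_\theta=\beta_{\theta+\alpha,1-\alpha}\,P_{\alpha,\theta+\alpha}(p)$$
represents the time spent positive before the last zero. The proofs below use only these two definitions.

Put $h=q+p(1+\lambda)^\alpha$. Formula (2.1), with $u=q^{1/\alpha}$ and $v=(1+\lambda)p^{1/\alpha}$, gives the known transform
$$\mathcal C_\theta(\lambda;P_{\alpha,\theta}(p))=h^{-\theta/\alpha},\qquad\theta>0.\tag{5.1}$$
Since $h=1+p[(1+\lambda)^\alpha-1]$, formulas (1.4) and (1.5) show, for $0<\sigma\le\tau$, that
$$\beta_{\sigma,\tau-\sigma}P_{\alpha,\sigma}(p)\stackrel d=P_{\alpha,\tau}\big(p\beta_{\sigma/\alpha,(\tau-\sigma)/\alpha}\big).\tag{5.2}$$
Indeed, both sides have $\mathcal C_\tau=h^{-\sigma/\alpha}$.

**Proposition 5.1** (James [6], Proposition 5.3). *For $0<\sigma\le1$, the variable $\beta_{\sigma,1-\sigma}P_{\alpha,\sigma}(p)\stackrel d=P_{\alpha,1}(pB_\sigma)$ has density*
$$\Omega_{\alpha,\sigma}(y)=\frac{y^{\sigma-1}}\pi\operatorname{Im}\big(qy^\alpha+p(1-y)^\alpha e^{-i\pi\alpha}\big)^{-\sigma/\alpha},\qquad0<y<1.$$
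*Moreover:*

(i) *For $\theta>-\alpha$, we have $\mathbb P(A_\theta\in dy)=q^{-1}(1-y)\,\mathbb P(P_{\alpha,\theta}(p)\in dy)$. For $0\le\theta\le1-\alpha$, we have $A_\theta\stackrel d=\beta_{1,\theta}P_{\alpha,1}(pB_{\theta+\alpha})$. Hence, for $0<\theta\le1-\alpha$, the density of $P_{\alpha,\theta}(p)$ is*
$$\frac{q\theta}{1-y}\int_y^1(1-u)^{\theta-1}\,\Omega_{\alpha,\theta+\alpha}(y/u)\,\frac{du}u.\tag{5.3}$$

(ii) *Let $\theta=\theta_1+\dots+\theta_k$ with each $\theta_j>0$, and let $(D_j)$ be Dirichlet$(\theta_1,\dots,\theta_k)$. Then $P_{\alpha,\theta}(p)\stackrel d=\sum_jD_jP_{\alpha,\theta_j}(p)$, where the $P_{\alpha,\theta_j}(p)$ are independent of each other and of $(D_j)$.*

*Proof.* The weight $T^{-1}$ cancels the Jacobian of $N/T$. So by (2.4), the density of $P_{\alpha,1}(p)$ is
$$c_1\int_0^\infty f(yq^{1/\alpha}s)\,f((1-y)p^{1/\alpha}s)\,ds=\frac1\pi\operatorname{Re}\,u^{-1/\alpha},\qquad u=qy^\alpha\omega+p(1-y)^\alpha\bar\omega.$$
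Replacing $p$ by $pb$ replaces $u$ by $bu+(1-b)v$, where $v=y^\alpha\omega$. Averaging over $b=B_\sigma$ by (1.4) gives $\pi^{-1}\operatorname{Re}[u^{-\sigma/\alpha}v^{-(1-\sigma)/\alpha}]$. Factoring out $\omega^{-1/\alpha}=-i$, as in Proposition 2.3, turns this into $\Omega_{\alpha,\sigma}(y)$.

For (i), write $P=P_{\alpha,\theta}(p)$. By (2.2),
$$\mathbb E\big[q^{-1}(1-P)(1+\lambda P)^{-1-\theta}\big]=q^{-1}c_\theta\,\mathbb E\big[(T-N)(T+\lambda N)^{-1-\theta}\big]=h^{-1-\theta/\alpha}.$$
Taking $\lambda=0$ shows that $q^{-1}(1-y)\,\mathbb P(P\in dy)$ is a probability law. By (1.5), (5.1) and (5.2), the right side is also $\mathcal C_{1+\theta}$ of $A_\theta$ and, when $0\le\theta\le1-\alpha$, of $\beta_{1,\theta}P_{\alpha,1}(pB_{\theta+\alpha})$. These laws therefore coincide, and (5.3) follows.

For (ii), the variables $\gamma_\theta D_j$ are independent gamma variables with shapes $\theta_j$. So the sum has $\mathcal C_\theta=\prod_jh^{-\theta_j/\alpha}=h^{-\theta/\alpha}$. ∎

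**Example 5.1** (Bessel bridges). For $\alpha\le1/2$, the time spent positive by the $p$-skew Bessel bridge has density (5.3) with $\theta=\alpha$. Here
$$\Omega_{\alpha,2\alpha}(y)=\frac{2\sin\pi\alpha}{\pi}\,\frac{y^{2\alpha-1}\,b\,(a+b\cos\pi\alpha)}{(a^2+2ab\cos\pi\alpha+b^2)^2},\qquad a=qy^\alpha,\quad b=p(1-y)^\alpha.$$
For $\alpha>1/2$, apply (ii) with $\theta_j=\alpha/k$ and an integer $k\ge\alpha/(1-\alpha)$. Each $P_{\alpha,\theta_j}(p)$ then has density (5.3). These are the two bridge representations in Example 5.3 of [6].

## References

[1] Barlow, M., Pitman, J. and Yor, M. (1989). Une extension multidimensionnelle de la loi de l'arc sinus. *Séminaire de Probabilités XXIII*, Lecture Notes in Math. **1372** 294–314.

[2] Berestycki, J., Berestycki, N. and Schweinsberg, J. (2008). Small-time behavior of beta coalescents. *Ann. Inst. H. Poincaré Probab. Statist.* **44** 214–238.

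[3] Chaumont, L. and Yor, M. (2003). *Exercises in Probability*. Cambridge Univ. Press.

[4] Cifarelli, D. M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. *Ann. Statist.* **18** 429–442.

[5] Geary, R. C. (1944). Extension of a theorem by Harald Cramér on the frequency distribution of the quotient of two variables. *J. Roy. Statist. Soc.* **107** 56–57.

[6] James, L. F. (2010). Lamperti-type laws. *Ann. Appl. Probab.* **20** 1303–1340. arXiv:0708.0618.

[7] James, L. F. (2010). Dirichlet mean identities and laws of a class of subordinators. *Bernoulli* **16** 361–388.

[8] James, L. F., Lijoi, A. and Prünster, I. (2008). Distributions of linear functionals of two parameter Poisson–Dirichlet random measures. *Ann. Appl. Probab.* **18** 521–551.

[9] Lamperti, J. (1958). An occupation time theorem for a class of stochastic processes. *Trans. Amer. Math. Soc.* **88** 380–387.

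[10] Mainardi, F. and Garrappa, R. (2015). On complete monotonicity of the Prabhakar function and non-Debye relaxation in dielectrics. *J. Comput. Phys.* **293** 70–80.

[11] Perman, M., Pitman, J. and Yor, M. (1992). Size-biased sampling of Poisson point processes and excursions. *Probab. Theory Related Fields* **92** 21–39.

[12] Pitman, J. (2018). Random weighted averages, partition structures and generalized arcsine laws. arXiv:1804.07896.

[13] Pitman, J. and Yor, M. (1997). On the relative lengths of excursions derived from a stable subordinator. *Séminaire de Probabilités XXXI*, Lecture Notes in Math. **1655** 287–305.

[14] Sibisi, N. K. and Sibisi, S. (2026). Representation-free densities of ratios and powers of stable variables. arXiv:2609.22952.

[15] Slack, R. S. (1968). A branching process with mean one and possibly infinite variance. *Z. Wahrsch. Verw. Gebiete* **9** 139–145.

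[16] Vershik, A., Yor, M. and Tsilevich, N. (2004). On the Markov–Krein identity and quasi-invariance of the gamma process. *J. Math. Sci.* **121** 2303–2310.

[17] Zolotarev, V. M. (1957). More exact statements of several theorems in the theory of branching processes. *Teor. Veroyatn. Primen.* **2** 256–266.

[18] Zolotarev, V. M. (1986). *One-Dimensional Stable Distributions*. Amer. Math. Soc.
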